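\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remi}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\Compl}{\mathit{Compl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\title[Shortest twistor paths]{Shortest twistor paths in the period domain of complex tori}
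\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buskin and Izadi showed that each component of the period domain of $2n$-dimensional complex tori is connected by generic chains of twistor lines. We prove that three lines always suffice, and that three is optimal for every $n$. More generally, a connected component of an arbitrary Hodge locus contains a twistor line if and only if it is stable under complex conjugation, and then any two of its points are joined inside it by three twistor lines meeting at very general points. We also compute the least number of twistor lines joining two given complex structures from the Jordan form of their product.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a real vector space of dimension $4n$ and let $\Gamma\subset V$ be a lattice. Each point $I$ of
\[
\Compl=\{I\in \End V\mid I^2=-1\}
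\]
turns $V/\Gamma$ into a complex torus $A_I$ of dimension $2n$. We call $I$ the {\it period} of $A_I$. Sending $I$ to its $i$-eigenspace identifies the period domain $\Compl$ with an open subset of $Gr(2n,V\otimes\CC)$. It has two connected components, one for each orientation of $V$, and complex conjugation acts on it by $I\mapsto -I$.

Two anticommuting periods $I,J$ generate a copy of the quaternions $\HH$. Any inner product invariant under $I$ and $J$ is then a hyperk\"ahler metric on $V/\Gamma$, and the sphere
\[
S(I,J)=\{aI+bJ+cIJ\mid a^2+b^2+c^2=1\}\subset\Compl
\]
is called a {\it twistor line}. A {\it path of $m$ twistor lines} from $I$ to $P$ consists of periods $I=I_0,I_1,\dots,I_m=P$ and twistor lines $S_1,\dots,S_m$, not necessarily distinct, with $I_{j-1},I_j\in S_j$. The periods $I_1,\dots,I_{m-1}$ are its {\it joints}. The path is {\it generic} if the tori at the joints have trivial N\'eron--Severi group.

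For irreducible holomorphic symplectic (IHS) manifolds, generic twistor paths are a basic tool in the proof of the Torelli theorem \cite{Verb,Huy} and in deforming sheaves \cite{MMV}. For complex tori they were studied by Buskin and Izadi. Their main connectivity result \cite[Theorem 1(2)]{BI} is that two periods in the same component of $\Compl$ are joined by some generic path. They show that three lines reach all periods sufficiently close to a given one, and then concatenate such paths, so they obtain no bound on the number of lines. The sequels \cite{B1,B2} treat non-compact analogues of twistor lines and classify twistor triangles. We are not aware of any bound in the literature, even one depending on $n$. Our first result gives the optimal one.

\begin{thmi}\label{T1}
Let $n\geqslant1$ and $I\in\Compl$.
\begin{enumerate}
\item Every period $P$ in the connected component of $I$ is joined to $I$ by a generic path of three twistor lines. Given a K\"ahler class $\omega$ on $A_I$, the line through $I$ can be taken to come from a hyperk\"ahler metric whose K\"ahler class on $A_I$ is arbitrarily close to $\omega$.
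\item This component contains a non-empty open set of periods that are not joined to $I$ by any path of two twistor lines, generic or not.
\end{enumerate}
\end{thmi}

To deform a sheaf along a path one needs its Chern classes to remain of Hodge type, so the path has to stay in a Hodge locus. A class in $H^{2p}(V/\Gamma,\RR)=\bigwedge^{2p}V^*$ has type $(p,p)$ on $A_I$ exactly when $I$, acting as a derivation, annihilates it. The same holds for Hodge tensors. Hence every Hodge locus has the form
\[
\Compl_\fg=\Compl\cap\fg
\]
for a real Lie subalgebra $\fg\subset\End V$. Its connected components are closed complex submanifolds of $\Compl$ (Proposition \ref{chart}).

If $\fg$ is the annihilator of one alternating $2$-form $\Omega$, we write $\Compl_\Omega$. In this case \cite[Theorem 2]{BI} says that a component contains a twistor line exactly when the hermitian form $\Omega(u,Iv)-i\Omega(u,v)$ has equal positive and negative indices, and that such a component is connected by twistor paths. That theorem gives neither a bound on their length nor genericity of their joints. We obtain both, with no hypothesis on $\fg$.

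\begin{thmi}\label{T2}
Let $\fg\subset\End V$ be any real Lie subalgebra and let $D$ be a connected component of $\Compl_\fg$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $D$ contains a twistor line;
\item $D=-D$;
\item any two periods of $D$ are joined by a path of three twistor lines contained in $D$.
\end{enumerate}
When these hold, both joints in {\rm (c)} can be chosen outside any given countable union of proper closed complex analytic subsets of $D$.
\item If $D$ is a component of $\Compl_\Omega$, for any $n$ and $\Omega$, then some pair of periods of $D$ is not joined by two twistor lines, even in $\Compl$.
\end{enumerate}
\end{thmi}

The optimality statements come from a complete description of the pairs joined by two lines.

\begin{thmi}\label{T3}
Let $I,P\in\Compl$, and let $b_k(\mu)$ be the number of Jordan blocks of size $k$ and eigenvalue $\mu$ of the operator $T=I^{-1}P$ on $V$. Then $I$ and $P$ are joined by a path of two twistor lines if and only if the following both hold:
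\begin{enumerate}
\item[(i)] $b_k(\mu)$ is even for all $k$ and all real $\mu\neq\pm1$;
\item[(ii)] for each $\mu\in\{1,-1\}$, either $b_k(\mu)=0$ for all odd $k$, or $b_k(\mu)$ is divisible by $4$ for all $k$.
\end{enumerate}
\end{thmi}

One line joins $I$ and $P$ exactly when $P=\pm I$ or $T+T^{-1}$ is a scalar in $(-2,2)$, see \cite[Section 1.1]{B1}. So Theorems \ref{T1} and \ref{T3} determine the least number of twistor lines between any two periods.

We give two applications of Theorem \ref{T2}. The first concerns the period domain of IHS manifolds. There a bound on the length of generic paths goes back to \cite[Proposition 5.8]{Verb}; it is used in \cite[Section 5.2]{AV} in the form ``at most five lines''.

\begin{cori}\label{C4}
Let $\Lambda$ be a lattice of signature $(3,b-3)$. Any two points of its period domain are joined by a path of three twistor lines whose joints are orthogonal to no nonzero vector of $\Lambda$. If $b\geqslant5$, two lines do not always suffice.
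\end{cori}

The second concerns vector bundles. It involves a class of degree four, so the loci $\Compl_\Omega$ are not enough for it.

\begin{cori}\label{C5}
Let $\omega$ be the K\"ahler class on $A_I$ of a hyperk\"ahler metric with twistor line $S$. Let $F$ be an $\omega$-slope-stable bundle on $A_I$ such that $S$ lies in a component $D$ of the locus where $c_1(F)$ and $c_2(F)$ are of Hodge type. Then, for every $P\in D$, the bundle $F$ deforms along a path of four twistor lines to a bundle on $A_P$ which is slope-polystable for some K\"ahler class.
\end{cori}

Our argument is global, and does not use the transversality on which \cite{BI} rests. If $JP$ has no real eigenvalue, a function of the commutator $[J,P]$ is a period anticommuting with both $J$ and $P$. So, given $I$ and $P$, we look for such a $J$ anticommuting with $I$. Choose an $I$-invariant inner product and take the polar decomposition $P=P_0R$. The orthogonal complex structures form a compact symmetric space, in which we find $J$ anticommuting with both $I$ and $P_0$. Then $JP=(JP_0)R$ is an invertible skew-symmetric operator times a positive one, and so has no real eigenvalue. All these steps can be carried out inside a given Lie algebra.

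\begin{remi}
Theorem \ref{T2}(2) does not extend to every $\fg$. For instance, $D$ may be a single twistor line. We do not classify the special loci in which fewer than three lines suffice.
\end{remi}

The paper is organized as follows. Section \ref{S1} sets up a functional calculus in $\fg$ and charts on $\Compl_\fg$. Section \ref{S2} constructs paths of three lines. Section \ref{S3} makes their joints generic, which proves the first parts of Theorems \ref{T1} and \ref{T2}. Section \ref{S4} proves Theorem \ref{T3} and deduces the second parts. Section \ref{S5} proves the two corollaries.

\section{The loci $\Compl_\fg$}\label{S1}

\subsection{}
Fix a real Lie subalgebra $\fg\subset\End V$, and let $G\subset GL(V)$ be the group generated by $\exp\fg$. It acts by conjugation on $\Compl_\fg$, preserving each connected component. We write $\{X,Y\}=XY+YX$. If $X,Y\in\fg$ anticommute, then $XY=\frac12[X,Y]\in\fg$. In particular, for $I\in\Compl_\fg$, the space
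\[
\fq_I=\{X\in\fg\mid XI=-IX\}
\]
is stable under $X\mapsto XI$. We regard it as a complex vector space by means of this operator.

\begin{lem}[cf.\ {\cite[Section 1.1]{B1}}]\label{adjacent}
If $I,J\in\Compl_\fg$ satisfy $\{I,J\}=-2a$ with $a\in(-1,1)$, then they lie on a twistor line contained in $\Compl_\fg$. Conversely, two points $I$ and $J\neq\pm I$ of a twistor line satisfy such a relation.
\end{lem}

\begin{proof}
The operator $J'=(J-aI)/\sqrt{1-a^2}\in\fg$ has square $-1$ and anticommutes with $I$. The line $S(I,J')$ lies in $\fg$ and contains $J$. For the converse, $a$ is the inner product of the unit imaginary quaternions $I$ and $J$.
\end{proof}

\subsection{}\label{calculus}
By a {\it real function} of $X\in\End V$ we mean an operator $f(X)$, where $f$ is holomorphic near the spectrum of $X$ and $f(\bar z)=\overline{f(z)}$. By interpolation, $f(X)$ is a real polynomial in $X$. Suppose that $X$ anticommutes with a period. Then its spectrum is symmetric about $0$, and the polynomial can be taken odd, or even, when $f$ is. An operator anticommuting with $X$ therefore anticommutes with the odd functions of $X$ and commutes with the even ones.

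Square roots and logarithms are always the principal ones, defined on $\CC\setminus(-\infty,0]$. We will use the odd real function
\[
\sgn z=z/\sqrt{-z^2},\qquad z\in\CC\setminus\RR,
\]
whose square is $-1$.

\begin{lem}\label{functions}
Let $I\in\Compl_\fg$ and $X\in\fq_I$. Then $If(X)\in\fg$ for every real function $f$, and $f(X)\in\fq_I$ if $f$ is odd.
\end{lem}

\begin{proof}
Since $[IX^k,X]=2IX^{k+1}$, we have $IX^k\in\fg$ for all $k\geqslant0$. For odd $k$ we have $[I,IX^k]=-2X^k$.
\end{proof}

\begin{lem}\label{log}
Let $I,P\in\Compl_\fg$, and suppose that all eigenvalues of $T=I^{-1}P$ have positive real part. Then $Y=\log T$ lies in $\fq_I$, and
\[
Ie^{tY}=e^{-tY/2}Ie^{tY/2},\qquad 0\leqslant t\leqslant1,
\]
is a curve in $\Compl_\fg$ from $I$ to $P$.
\end{lem}

\begin{proof}
We have $T=-IP$ and $T^{-1}=-PI$. So $\sinh Y=\frac12[P,I]$, which lies in $\fg$ and anticommutes with $I$. The spectrum of $Y$ lies in the strip $|\operatorname{Im}z|<\pi/2$, on which $\sinh$ is injective with an odd real inverse. Lemma \ref{functions} gives $Y\in\fq_I$, and the rest follows.
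\end{proof}

\subsection{}
For $X\in\fq_I$ with $1+X$ invertible, put
\[
c_I(X)=(1+X)I(1+X)^{-1}=I(1-X)(1+X)^{-1}.
\]

\begin{prop}\label{chart}
The map $c_I$ is holomorphic, takes values in $\Compl_\fg$, and identifies a neighborhood of $0$ in $\fq_I$ with a neighborhood of $I$ in $\Compl_\fg$. Every connected component of $\Compl_\fg$ is a closed complex submanifold of $\Compl$ and a single $G$-orbit.
\end{prop}

\begin{proof}
The first formula shows that $c_I(X)\in\Compl$. The second, with Lemma \ref{functions}, shows that $c_I(X)\in\fg$. Let $V^{1,0}$ and $V^{0,1}$ be the eigenspaces of $I$ for $i$ and $-i$. The $i$-eigenspace of $c_I(X)$ is the graph of $X\colon V^{1,0}\to V^{0,1}$, and replacing $X$ by $XI$ multiplies this map by $i$. So $c_I$ is the restriction of a standard chart of the Grassmannian to an open subset of a complex linear subspace.

By Lemma \ref{log}, every $P\in\Compl_\fg$ near $I$ equals $Ie^Y$ for a small $Y\in\fq_I$. Then $P=c_I(X)$ for $X=-\tanh(Y/2)$, which lies in $\fq_I$ by Lemma \ref{functions}. So $c_I$ is a chart of the closed set $\Compl_\fg$ near $I$. Also $P=e^{-Y/2}Ie^{Y/2}$. Hence the $G$-orbits are open in $\Compl_\fg$ and, being connected, they are its components.
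\end{proof}

\section{Paths of three twistor lines in $\Compl_\fg$}\label{S2}

In this section and the next, $D$ is a connected component of $\Compl_\fg$ with $D=-D$. The main step is the following.

\begin{prop}\label{key}
For any $I,P\in D$ there is $J\in D$, anticommuting with $I$, such that $JP$ has no real eigenvalue.
\end{prop}

\subsection{}
We deduce this from two lemmas. The first reduces the problem to skew-symmetric operators, and the second solves it for them.

\begin{lem}\label{reduction}
Let $I\in D$. There are an inner product on $V$ and a subalgebra $\fk\subset\fg$ of skew-symmetric operators with the following properties.
\begin{enumerate}
\item The set $D_0=D\cap\fk$ is a connected component of $\Compl_\fk$ and contains $I$.
\item For every $P\in D$ there are $P_0\in D_0$ and a positive definite symmetric operator $R$ such that, for all $J\in\fg$, the operators $JP$ and $JP_0R$ have the same eigenvalues.
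\end{enumerate}
If $\fg=\End V$, one can take any $I$-invariant inner product and $\fk=\mathfrak{so}(V)$.
\end{lem}

\begin{lem}\label{compact}
Let $\fk\subset\mathfrak{so}(V)$ be a subalgebra and let $D_0$ be a component of $\Compl_\fk$ with $D_0=-D_0$. For any $I,P_0\in D_0$ there is $J\in D_0$ anticommuting with both.
\end{lem}

\begin{proof}[Proof of Lemma \ref{reduction}]
The group $G$ acts trivially on $\fg/[\fg,\fg]$, so the orbit $D$ maps to a single point of this quotient. As $D=-D$, that point is $0$. Take a Levi decomposition $\fg=\fs\oplus\fr$, with $\fs$ semisimple and $\fr$ the radical. Then
\[
D\subset[\fg,\fg]=\fs\oplus[\fg,\fr].
\]
Let $\operatorname{gr}V$ be the direct sum of the factors of a composition series of the $\fg$-module $V$. The ideal $[\fg,\fr]$ acts by zero on every finite-dimensional simple $\fg$-module \cite[Ch.~I, \S5.3, Theorem 1]{Bou}, and hence on $\operatorname{gr}V$. Moreover $V\cong\operatorname{gr}V$ as $\fs$-modules, by Weyl's complete reducibility theorem.

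Let $Q$ be the $\fs$-component of $P\in D$. Then $P$ and $Q$ induce the same operator on $\operatorname{gr}V$. It follows that $Q^2=-1$ on $\operatorname{gr}V$, and therefore on $V$. It also follows that $JP$ and $JQ$ have the same eigenvalues for all $J\in\fg$. Finally $Q^{-1}P$ is unipotent, so $Q\in D$ by Lemma \ref{log}.

A semisimple subalgebra of $\End V$ is stable under transposition for a suitable inner product \cite{Mos}. Fix such an inner product for $\fs$, and put $\fk=\fs\cap\mathfrak{so}(V)$. Set
\[
R=(Q^tQ)^{1/2},\qquad P_0=QR^{-1}.
\]
The operator $Q'=-Q^t$ lies in $\Compl_\fs$, and $(Q')^{-1}Q=R^2$. Apply Lemma \ref{log} to the pair $Q',Q$ in $\fs$. The midpoint of the resulting curve is $Q'R=P_0$, so $P_0\in D\cap\fs$. Being orthogonal with square $-1$, the operator $P_0$ is skew-symmetric. This proves (2).

The map $P\mapsto P_0$ is a continuous retraction of $D$ onto $D_0$. So $D_0$ is non-empty and connected. Any connected subset of $\Compl_\fk$ meeting $D_0$ lies in $D$, so $D_0$ is a component of $\Compl_\fk$. Since $G$ is transitive on $D$, we can move $\fs$ and the inner product by an element of $G$ to arrange that $I\in D_0$. If $\fg=\End V$, then $\fs=\mathfrak{sl}(V)$ and every inner product is suitable, which gives the last assertion.
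\end{proof}

The next proof combines two classical devices. One is the relation between geodesics from $I$ to $-I$ and complex structures anticommuting with $I$, familiar from Bott periodicity \cite[\S24]{Mil}. The other is Hunt's extremum argument for the conjugacy of maximal tori \cite{Hunt}.

\begin{proof}[Proof of Lemma \ref{compact}]
Here $\fq_I$ is formed in $\fk$. By Proposition \ref{chart}, $D_0$ is a compact connected submanifold of $O(V)$, with tangent space $I\fq_I$ at $I$. Give it the metric induced by a bi-invariant metric of $O(V)$. The curves $Ie^{tY}$, $Y\in\fq_I$, are geodesics of $O(V)$ lying in $D_0$, so they are exactly the geodesics of $D_0$ issuing from $I$. By the Hopf--Rinow theorem,
\[
D_0=\{Ie^Y\mid Y\in\fq_I\}.
\]
Since $-I\in D_0$, there is $Y_0\in\fq_I$ with $e^{Y_0}=-1$. It has no real eigenvalue, so by Lemma \ref{functions} the compact set
\[
\mathcal N=\{J\in\fq_I\mid J^2=-1\}
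\]
contains $\sgn Y_0$. Also $\mathcal N\subset D_0$, by Lemma \ref{adjacent}.

Write $P_0=Ie^Y$ with $Y\in\fq_I$, and choose $J\in\mathcal N$ maximizing $\tr(JY)$. The operator $C=[J,Y]\in\fk$ commutes with $I$, so $e^{tC}Je^{-tC}\in\mathcal N$ for all $t$. Differentiating at $t=0$ gives
\[
0=\tr([C,J]Y)=\tr(C[J,Y])=\tr C^2.
\]
As $C$ is skew-symmetric, $C=0$. Thus $J$ commutes with $e^Y$ and anticommutes with $I$, so it anticommutes with $P_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $D_0,P_0,R$ from Lemma \ref{reduction}. Clearly $D_0=-D_0$, so Lemma \ref{compact} gives $J\in D_0$ anticommuting with $I$ and $P_0$. Then $(JP_0)^t=P_0J=-JP_0$. The operator $JP_0R$ is conjugate to $R^{1/2}JP_0R^{1/2}$, which is skew-symmetric and invertible. So the eigenvalues of $JP$ are nonzero and purely imaginary.
\end{proof}

\subsection{}
The second joint is given by a formula.

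\begin{lem}\label{sign}
Let $J,P\in\Compl_\fg$, and suppose that $JP$ has no real eigenvalue. Then $M=\frac12[J,P]$ has no real eigenvalue, and $L=\sgn M$ is a point of $\Compl_\fg$ anticommuting with $J$ and $P$.
\end{lem}

\begin{proof}
Since $PJ=(JP)^{-1}$, the eigenvalues of $2M$ are $\mu-\mu^{-1}$, where $\mu$ is an eigenvalue of $JP$. The imaginary part of this number is $(1+|\mu|^{-2})\operatorname{Im}\mu\neq0$. The operator $M\in\fg$ anticommutes with $J$ and $P$. Now use Paragraph \ref{calculus} and Lemma \ref{functions}.
\end{proof}

Together with Proposition \ref{key} and Lemma \ref{adjacent}, this gives

\begin{cor}\label{three}
For any $I,P\in D$ there are $J,L\in D$ such that consecutive terms of $I,J,L,P$ anticommute. The lines $S(I,J)$, $S(J,L)$, $S(L,P)$ form a path in $D$ from $I$ to $P$.
\end{cor}

\section{Generic paths of three twistor lines}\label{S3}

Let $Z=\bigcup_jZ_j$ be a countable union of proper closed complex analytic subsets of $D$. In this section we prove

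\begin{prop}\label{generic}
Any $I,P\in D$ are joined by a path of three twistor lines in $D$ with both joints outside $Z$. The first joint can be chosen to anticommute with $I$, arbitrarily close to any $J$ as in Proposition \ref{key}.
\end{prop}

\subsection{Outline of the proof}
Having no real eigenvalue is an open condition, so the first joint can be perturbed out of $Z$. The second joint $L$ of Lemma \ref{sign} may still lie in $Z$. We move it along a real arc of admissible joints. This arc extends to a holomorphic curve in $D$ which has the first joint in its closure, so it lies in no $Z_j$. These are the two lemmas below.

\begin{lem}\label{first}
If $I,J\in D$ anticommute, then $J$ is a limit of periods of $D\setminus Z$ anticommuting with $I$.
\end{lem}

\begin{lem}\label{second}
Let $J\in D\setminus Z$ and $P\in D$, and suppose that $JP$ has no real eigenvalue. Then $J$ and $P$ are joined by a path of two twistor lines in $D$ whose joint is outside $Z$.
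\end{lem}

\begin{proof}[Proof of Lemma \ref{first}]
Conjugation by $I=\exp(\pi I/2)\in G$ is an involution of $\fq_J$. Write $\fq_J=\fq^+\oplus\fq^-$, where $\fq^+$ commutes and $\fq^-$ anticommutes with $I$. The complex structure $X\mapsto XJ$ exchanges the summands, so $\fq^+$ is a real form of $\fq_J$. For small $X\in\fq^+$, the period $c_J(X)=(1+X)J(1+X)^{-1}$ anticommutes with $I$.

Let $B\subset\fq_J$ be a small ball around $0$ on which $c_J$ is a chart of $D$. As $D$ is a connected manifold, each $c_J^{-1}(Z_j)\cap B$ is a nowhere dense closed analytic subset of $B$. It contains no non-empty open subset of $B\cap\fq^+$, since its local equations would then vanish identically. By Baire's theorem, these countably many sets do not cover $B\cap\fq^+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
Take $M$ and $L$ from Lemma \ref{sign}, and put $y=(-M^2)^{1/2}$ and $K=JL$. Then $M=Ly$, and the eigenvalues of $y$ have positive real part. Being an even function of $M$, the operator $y$ commutes with $J$, $P$, $L$ and $K$. For every real function $f$, Lemma \ref{functions} shows that $Lf(y)$, and hence $Kf(y)$, lies in $\fq_J$.

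\medskip
{\it The arc of joints.} For small real $t$ put
\[
L_t=L(1-t^2y^{-2})^{1/2}-tKy^{-1}\in\fq_J.
\]
Since $L$ and $K$ are anticommuting periods, $L_t^2=-1$. We have $\{P,L\}=0$ and $\{P,K\}=(PJ-JP)L=-2ML=2y$. Therefore
\[
\{J,L_t\}=0,\qquad\{P,L_t\}=-2t.
\]
By Lemma \ref{adjacent}, $L_t$ is the joint of a path of two lines in $D$ from $J$ to $P$.

\medskip
{\it Its holomorphic extension.} Regard $V$ as a complex vector space, with $i$ acting as $J$. Then $y$ is complex linear, and $z\mapsto Kz$ is a complex linear map from the algebra $\CC[y]$ to $\fq_J$. For complex $t$ put
\[
z_t=(1-t^2y^{-2})^{1/2}+ity^{-1}\in\CC[y],\qquad \gamma(t)=c_J(Kz_t).
\]
This makes sense on the open set of those $t$ for which the square root is defined and $1+Kz_t$ is invertible. Let $\Delta$ be the connected component of $0$ in this set. For small real $t$ we have $Kz_t=JL_t$. Since $c_J(X)=-JX$ whenever $X^2=-1$, we get $\gamma(t)=L_t$. By Proposition \ref{chart}, $\gamma$ is a holomorphic map $\Delta\to D$.

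\medskip
{\it The limit along the imaginary axis.} Let $t=i\tau$ with $\tau\geqslant0$. If $w$ is an eigenvalue of $y$, then $w^{-2}\notin(-\infty,0]$, so $1+\tau^2w^{-2}\notin(-\infty,0]$. Thus $h=(1+\tau^2y^{-2})^{1/2}$ is defined and invertible, and
\[
z_{i\tau}=h-\tau y^{-1},\qquad z_{i\tau}^{-1}=h+\tau y^{-1}.
\]
These are real functions of $y$, so they commute with $K$. Hence
\[
(1+Kz_{i\tau})(1-Kz_{i\tau})=1+z_{i\tau}^2=2hz_{i\tau}
\]
is invertible, and the whole ray $i[0,\infty)$ lies in $\Delta$. As $\tau\to\infty$,
\[
\tau^{-1}z_{i\tau}^{-1}=(\tau^{-2}+y^{-2})^{1/2}+y^{-1}\longrightarrow2y^{-1}.
\]
So $z_{i\tau}\to0$, and $\gamma(i\tau)\to c_J(0)=J$.

Each $Z_j$ is closed and does not contain $J$. Therefore $\gamma^{-1}(Z_j)$ is a proper analytic subset of the domain $\Delta\subset\CC$, and so it is countable. It follows that $L_t\notin Z$ for all but countably many small real $t$.
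\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Take $J$ from Proposition \ref{key}. By Lemma \ref{first} there is $J'\in D\setminus Z$ anticommuting with $I$, so close to $J$ that $J'P$ has no real eigenvalue. Follow the line $S(I,J')$ by the two lines that Lemma \ref{second} gives for $J'$ and $P$.
\end{proof}

\subsection{}\label{metric}
We can now prove the existence statements of the introduction.

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Here $D$ is any component of $\Compl_\fg$. Twistor lines are stable under $I\mapsto-I$. So if $D$ contains one, the components $D$ and $-D$ meet, and hence coincide. Thus (a) implies (b). Proposition \ref{generic} shows that (b) implies (c), with the stated control of the joints. Clearly (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Let $\fg=\End V$ and let $D$ be the component of $I$. The complex space $(V,I)$ has even dimension, so it admits a quaternionic structure. Hence $D$ contains a twistor line, and $D=-D$. The linear span of $D$ is a nonzero ideal of $\mathfrak{sl}(V)$, so it is all of $\mathfrak{sl}(V)$. As $\dim V\geqslant4$, it annihilates no nonzero alternating $2$-form. Thus $D\cap\Compl_\Omega$ is a proper closed analytic subset of $D$ for each $\Omega\neq0$. Apply Proposition \ref{generic}, with $Z$ the union of these subsets over all rational $\Omega\neq0$.

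Let $g$ be the flat K\"ahler metric on $A_I$ in the class $\omega$. If we use $g$ in Lemma \ref{reduction}, the period $J$ in Proposition \ref{key} is $g$-orthogonal. For the first joint $J'$, the inner product
\[
\tfrac12\bigl(g(u,v)+g(J'u,J'v)\bigr)
\]
is invariant under $I$ and $J'$, and it tends to $g$ as $J'\to J$.
\end{proof}

\section{Periods joined by two twistor lines}\label{S4}

In this section we prove Theorem \ref{T3}. When $\{I,P\}$ is a scalar, the triples $I,J,P$ considered below are generalized twistor triangles in the sense of \cite{B2}. Here $\{I,P\}$ is an arbitrary operator.

\subsection{}
Let $I,P\in\Compl$, and put $T=I^{-1}P$, $N=P-I$ and $\Sigma=P+I$. Then $ITI^{-1}=T^{-1}$, and
\begin{equation}\label{identities}
\begin{gathered}
\{N,\Sigma\}=0,\qquad N^2+\Sigma^2=-4,\qquad N=I(T-1),\\
N^2=T^{-1}(T-1)^2,\qquad \Sigma^2=-T^{-1}(T+1)^2.
\end{gathered}
\end{equation}
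In particular, $N^2$ commutes with $I$ and $P$. For real $\mu\neq0$ let $E_\mu\subset V$ be the generalized eigenspace of $T$, and put $d_k(\mu)=\dim\ker(T-\mu)^k$. Thus $b_k=2d_k-d_{k-1}-d_{k+1}$. The operator $I$ exchanges $\ker(T-\mu)^k$ and $\ker(T-\mu^{-1})^k$. By \eqref{identities}, $\ker N^k=\ker(T-1)^k$ for all $k$. So $N$ is nilpotent on $E_1$, with $b_k(1)$ Jordan blocks of size $k$.

If two lines join $I$ and $P$, the joint $J$ can be taken different from $\pm I$ and $\pm P$. Indeed, this is automatic unless $I$ and $P$ lie on one line, and in that case we choose $J$ on that line. By Lemma \ref{adjacent}, a path of two lines therefore exists if and only if there are $J\in\End V$ and real $r,s$ with $|r|+|s|<2$ such that
\begin{equation}\label{system}
J^2=-1,\qquad\{J,N\}=-2s,\qquad\{J,\Sigma\}=-2r.
\end{equation}
Replacing $I$ by $-I$ changes $T$ into $-T$ and exchanges $(N,s)$ with $(\Sigma,r)$. So whatever we prove for the eigenvalue $1$ and the parameter $s$ also holds for $-1$ and $r$.

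\subsection{Necessity of the conditions}
Suppose that \eqref{system} holds with $|r|+|s|<2$. Then $I$ and $J$ generate a copy of $\HH$, so a subspace stable under both has dimension divisible by $4$. Since $\{J,N\}$ is a scalar, $J$ commutes with $N^2$.

For real $\mu\neq0,\pm1$ we have
\[
\ker(N^2+2-\mu-\mu^{-1})^k=\ker(T-\mu)^k\oplus\ker(T-\mu^{-1})^k.
\]
This space is stable under $I$ and $J$, and has dimension $2d_k(\mu)$. So all $d_k(\mu)$ are even, which gives (i).

If $s=0$, then $J$ anticommutes with $N$. The spaces $\ker N^k$ are then stable under $I$ and $J$, so all $b_k(1)$ are divisible by $4$.

If $s\neq0$, let $v=N^{2j}w$ satisfy $Nv=0$. Then $-2sv=NJv=N^{2j+1}Jw$. Hence
\[
\ker N\cap\im N^{2j}=\ker N\cap\im N^{2j+1}.
\]
The dimensions of these spaces differ by $b_{2j+1}(1)$, which therefore vanishes. This gives (ii).

\subsection{Sufficiency of the conditions}
Assume (i) and (ii), and let $\varepsilon>0$ be small. Put $s=0$ if all $b_k(1)$ are divisible by $4$, and $s=\varepsilon$ otherwise. Define $r$ in the same way from the $b_k(-1)$. Write $V=E_1\oplus E_{-1}\oplus V'$, where $V'$ is the sum of the other primary components of $T$. The three summands are stable under $I$ and $P$, so it suffices to solve \eqref{system} on each of them, with these values of $r$ and $s$. By symmetry we need only treat $V'$ and $E_1$.

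\medskip
{\it The summand $V'$.} We first find a complex structure $J_0$ on $V'$ anticommuting with $I$ and $P$. On the part where $T$ has no real eigenvalue, take $J_0=\sgn\frac12[I,P]$, as in Lemma \ref{sign}. The rest of $V'$ is the sum of the spaces $E_\mu\oplus IE_\mu$ with $\mu$ real and $|\mu|>1$. By (i), the $\RR[T]$-module $E_\mu$ is a sum of two isomorphic modules, so it carries a complex structure $j$ commuting with $T$. Put $J_0v=jv$ and $J_0Iv=-Ijv$ for $v\in E_\mu$. Then $J_0$ anticommutes with $I$ and commutes with $T$, so it anticommutes with $P=IT$.

On $V'$ the operators $N$ and $\Sigma$ are invertible. As $\varepsilon$ is small, we can set
\[
J=-sN^{-1}-r\Sigma^{-1}+J_0\bigl(1+s^2N^{-2}+r^2\Sigma^{-2}\bigr)^{1/2}.
\]
The operators $N,\Sigma,J_0$ anticommute pairwise, and the square root commutes with all three. This gives \eqref{system}.

\medskip
{\it The summand $E_1$.} Here $N$ is nilpotent and $\Sigma$ is invertible. Put $\varphi(u)=-1+r^2/(4+u)$, so that $\varphi(N^2)=-1-r^2\Sigma^{-2}$. It is enough to find $Y$ with
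\begin{equation}\label{reduced}
Y^2=\varphi(N^2),\qquad\{Y,N\}=-2s,\qquad\{Y,\Sigma\}=0,
\end{equation}
for then $J=Y-r\Sigma^{-1}$ solves \eqref{system}.

The operator $I'=\Sigma(4+N^2)^{-1/2}$ is a complex structure on $E_1$, for which $N$ is antilinear. The kernels and images of the powers of $N$ are complex subspaces. So the usual construction of a Jordan basis gives a complex basis of $(E_1,I')$ made of chains $v,Nv,\dots,N^{k-1}v$ with $N^kv=0$. Let $U$ be its real span, and let $N_0=N|_U$. Identifying $E_1=U\oplus I'U$ with $U\oplus U$, we have
\[
I'=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
N=\begin{pmatrix}N_0&0\\0&-N_0\end{pmatrix},
\]
and $N_0$ has $b_k(1)/2$ Jordan blocks of size $k$. The last equation of \eqref{reduced} holds as soon as $Y$ anticommutes with $I'$ and commutes with $N^2$.

If $s=0$, each block size of $N_0$ occurs an even number of times. So $U$ has a complex structure $j$ commuting with $N_0$, and
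\[
Y=\begin{pmatrix}0&j\\j&0\end{pmatrix}\bigl(-\varphi(N^2)\bigr)^{1/2}
\]
solves \eqref{reduced}.

If $s\neq0$, all blocks of $N_0$ have even size, by (ii). We construct, block by block, an operator $Y_0$ on $U$ with $Y_0^2=\varphi(N_0^2)$ and $\{Y_0,N_0\}=-2s$. A block of size $2m$ can be identified with $\mathcal R^2$, where $\mathcal R=\RR[u]/(u^m)$, so that
\[
N_0=\begin{pmatrix}0&u\\1&0\end{pmatrix},\qquad N_0^2=u.
\]
The element $p=-s-s\bigl(1-u\varphi(u)/s^2\bigr)^{1/2}$ of $\mathcal R$ is congruent to $-2s$ modulo $u$, so it is a unit. It satisfies $p^2+2sp+u\varphi(u)=0$. Put
\[
Y_0=\begin{pmatrix}0&p\\ \varphi(u)/p&0\end{pmatrix}.
\]
Then $Y_0^2=\varphi(u)$ and $\{Y_0,N_0\}=p+u\varphi(u)/p=-2s$. The operator $Y=\operatorname{diag}(Y_0,-Y_0)$ solves \eqref{reduced}. This completes the proof of Theorem \ref{T3}.\qed

\subsection{}
The optimality of the bound now follows from condition (i).

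\begin{proof}[Proof of Theorems \ref{T1}(2) and \ref{T2}(2)]
Let $D$ be a component of $\Compl_\Omega$, where $\Omega=0$ is allowed, and let $I\in D$. Choose a complex basis $v_1,\dots,v_{2n}$ of $(V,I)$ which is orthogonal for the possibly degenerate hermitian form $\Omega(u,Iv)-i\Omega(u,v)$. The planes $\langle v_k,Iv_k\rangle$ are mutually $\Omega$-orthogonal. Define $X$ by
\[
Xv_k=kv_k,\qquad XIv_k=-kIv_k.
\]
It anticommutes with $I$. It is traceless on each of these planes, so it annihilates $\Omega$. Hence $P=Ie^X$ lies in $D$. The operator $I^{-1}P=e^X$ has the simple real eigenvalues $e^{\pm k}$. For every $P'$ near $P$, the operator $I^{-1}P'$ still has a simple real eigenvalue different from $\pm1$. By Theorem \ref{T3}, no path of two lines joins $I$ and $P'$.
\end{proof}

\section{Periods of IHS manifolds and deformations of bundles}\label{S5}

\subsection{}
Let $W=\Lambda\otimes\RR$. The period domain of $\Lambda$ is the manifold of oriented positive definite planes in $W$. It is a single orbit of the identity component of $O(W)$. Its twistor lines are the spheres of oriented planes contained in a positive definite $3$-space, see \cite{Huy}.

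\begin{proof}[Proof of Corollary \ref{C4}]
Let $V$ be the Clifford algebra of $W$, acting on itself by left multiplication. Let $\fg\cong\bigwedge^2W\cong\mathfrak{so}(W)$ be the span of the commutators of elements of $W$. To an oriented positive plane $\Pi$ with oriented orthonormal basis $e_1,e_2$ we attach $I=e_1e_2\in\Compl_\fg$, as in the Kuga--Satake construction. By Proposition \ref{chart}, this identifies the period domain with a component $D$ of $\Compl_\fg$.

The two notions of twistor line agree. Indeed, conjugation by $I$ acts as $-1$ on $\Pi$ and as $1$ on $\Pi^\perp$. A period $J\in D$ anticommutes with $I$ exactly when this involution preserves the plane of $J$ and reverses its orientation. This means that the plane of $J$ is spanned by a vector of $\Pi$ and a positive vector $w\in\Pi^\perp$. Then $S(I,J)$ is the sphere of oriented planes in $\Pi\oplus\RR w$.

For $0\neq\alpha\in\Lambda$, the planes orthogonal to $\alpha$ form the intersection of $D$ with the annihilator of $\alpha$ in $\mathfrak{so}(W)$. This is a closed analytic subset of $D$, by Proposition \ref{chart}. It is proper because the positive planes span $W$. Theorem \ref{T2}(1) now gives the first assertion.

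If $b\geqslant5$, choose positive planes $\Pi,\Pi'$ spanning a subspace of signature $(2,2)$. The joint of a path of two lines between them would meet both planes nontrivially. It would then lie in $\Pi\oplus\Pi'$ and differ from $\Pi$. Together with $\Pi$ it would span a positive definite $3$-space in $\Pi\oplus\Pi'$, which is impossible.
\end{proof}

\subsection{}
We use two known results. The first is that slope-stability of a bundle is an open condition on the K\"ahler class \cite[Chapter 5]{LT}. The second is due to Verbitsky \cite[Theorems 3.17 and 3.19]{VK}, and is also recalled in \cite{BI}. Suppose that a bundle on a compact hyperk\"ahler manifold is slope-polystable for the K\"ahler class of the metric, and that its first two Chern classes are of Hodge type along the whole twistor line. Then it extends to the twistor family, and on each fiber it is slope-polystable for the K\"ahler class of the metric. The idea of changing lines at generic periods is also Verbitsky's; compare \cite{MMV}.

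\begin{proof}[Proof of Corollary \ref{C5}]
Let $Z$ be the union of the sets $D\cap\Compl_\Omega$ over the rational forms $\Omega$ with $D\not\subset\Compl_\Omega$. Write $S=S(I,J)$. Perturb $J$ by Lemma \ref{first}, and average the metric as in Paragraph \ref{metric}. By openness of stability, we may thus assume that $J\notin Z$. By Theorem \ref{T2}, we can continue $S(I,J)$ to a path of four lines in $D$ from $I$ to $P$, with all three joints outside $Z$. Choose a hyperk\"ahler metric for each new line. To apply Verbitsky's theorem to the four lines in turn, it remains to check that at a joint $Q$ the two metrics define the same polystable bundles.

Let $\omega_Q$ be the K\"ahler form on $A_Q$ of either metric, and let $Q'$ be a point of the corresponding line anticommuting with $Q$. As $Q\notin Z$, a rational $(1,1)$-class $\Omega$ on $A_Q$ has type $(1,1)$ on all of $D$. So the linear map $Q'$ preserves $\Omega$. It sends $\omega_Q$ to $-\omega_Q$ and has determinant $1$, whence $\Omega\wedge\omega_Q^{2n-1}=0$. Every coherent sheaf on $A_Q$ therefore has degree zero. For either metric, a bundle is then polystable exactly when it is a direct sum of bundles having no nonzero subsheaf of smaller rank.
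\end{proof}

\end{document}
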